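\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[GIT Stability of Stable Maps]{A Direct Proof of the GIT Stability of Stable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dblq}{/\!/}
\newcommand{\mhat}{\hat{m}}
\newcommand{\Lm}{L_{m,\hat{m},m'}}
\newcommand{\pwpr}{\mathbf{P}(W)\times\mathbf{P}^r}
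\newcommand{\Maps}{\overline{\mathcal{M}}_{g,n}(\mathbf{P}^r,d)}
\newcommand{\curves}{\overline{\mathcal{M}}_{g,n}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baldwin and Swinarski that the moduli space of stable maps $\Maps$ is a geometric invariant theory (GIT) quotient of a subscheme of a Hilbert scheme. We check the Hilbert--Mumford criterion for all stable maps at once, using one determinant and an elementary inequality for convex sequences. The proof covers every linearisation allowed in the original theorem, and works over $\Spec\Z$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BS}, Baldwin and Swinarski present $\Maps$ as a GIT quotient over $\C$, and $\curves$ as a GIT quotient over $\Z$. The purpose of this paper is to prove both results by a single short argument.

The setting is as follows. A stable map $f:(C,x_1,\ldots,x_n)\to\Pro^r$ carries an ample line bundle
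\[
\cL:=\omega_C(x_1+\cdots+x_n)\otimes f^*\cO_{\Pro^r}(c).
\]
Fix $a\geq5$. Identifying $H^0(C,\cL^a)$ with a fixed space $W$ embeds $C$ in $\pwpr$. The pointed curves so obtained form a locally closed subscheme $J$ of a Hilbert scheme, and $SL(W)$ acts on its closure $\bar J$. The theorem says that $\bar J\dblq SL(W)\cong\Maps$ for an explicit range of linearisations $\Lm$. Precise statements are in Section \ref{statements}.

The proof in \cite{BS} follows the plan of Gieseker \cite{G} and Mumford \cite{Mum77}, which is surveyed in \cite{Mor}. A long series of one-parameter subgroups is used to exclude degenerate curves from the semistable set, and smooth unpointed maps are shown to be stable. Nodal maps are reached indirectly, through the connectedness theorem of \cite{KP}. Marked points are then added by an induction which attaches elliptic tails and uses variation of GIT. Baldwin \cite{B} extends this argument to characteristics greater than $d$.

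Direct verifications of the numerical criterion came later. Swinarski \cite{Sw} treats smooth weighted pointed curves. The work closest to ours is that of Li and Wang \cite{LW}, who treat Chow points of weighted pointed nodal curves of sufficiently large degree, and deduce a construction of moduli. They express Mumford's formula for the Chow weight through Newton polygons on the normalisation, reduce to `staircase' subgroups, bound the polygons on each component, and finish by linear programming. They allow general polarisations, which we do not. On the other hand, their theorem does not cover maps, or the explicit values of $a$ and $m$ in \cite{BS}. Recently Tasin and Viviani \cite{TV} have used slope inequalities to prove an intrinsic form of semistability for stable curves, in which only reduced Gorenstein degenerations are tested.

From Li and Wang we take the plan of proving directly that nodal objects are stable, and the use of Newton polygons on each component; the ideal behind these polygons is Mumford's. The polygons are then handled differently. We choose a divisor $D$ on the normalisation whose jets give coordinates on $W$. A non-zero term in the determinant of these coordinates bounds the sum of the weights from below by the heights of the polygons over $D$. The heights which are missed lie at the low ends of the polygons, and convexity shows that they are small (Lemma \ref{convex}). This replaces both the staircase reduction and the linear programming. Finally, Castelnuovo's lemma on a blow-up of the normalisation times $\A^1$ bounds the Hilbert weight by the areas of the polygons, with an explicit error.

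Once all of $J$ is known to be stable, stable reduction shows that nothing else in $\bar J$ is semistable. So we never examine a degenerate curve, and we need no induction on $n$, no variation of GIT and no connectedness theorem. Besides the foundations of GIT and standard facts on curves and surfaces, we use only the definition of $J$ and the existence of stable limits. Both are taken from \cite{FP} in the original proof too. No result of \cite{BS} or \cite{LW} is used.

Section \ref{background} collects background. In Section \ref{core} we define $J$ and reduce the theorem to the stability of its points. Section \ref{range} describes the linearisations. The two estimates are proved in Section \ref{stable}, and Section \ref{finish} combines them.

\section{Background Material}\label{background}

\subsection{Geometric invariant theory}\label{git}
Our base is $\Spec\Z$ or the spectrum of a field. We write $\Pro(V)$ for the space of one-dimensional quotients of $V$. Let $SL(W)$ act on a projective scheme $X$, with a very ample linearisation. We use the following facts (\cite{GIT} Theorems 1.10 and 2.1; \cite{Sesh} Proposition 7 and Theorem 4).
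\begin{enumerate}
\item[(i)] There are invariant open subschemes $X^s\subset X^{ss}\subset X$ of stable and semistable points, whose formation commutes with passage to geometric fibres.
\item[(ii)] There is a surjective categorical quotient $\phi:X^{ss}\to X\dblq SL(W)$, with projective target. The geometric fibre of $\phi$ through a stable point is a single orbit.
\item[(iii)] Let $x$ be a geometric point and $\lambda$ a one-parameter subgroup (1-PS). Diagonalise the action of $\lambda$ on the homogeneous coordinates, and let $\mu(x,\lambda)$ be the least weight of a coordinate not vanishing at $x$. Then $x$ is stable (respectively semistable) if and only if $\mu(x,\lambda)<0$ (respectively $\leq 0$) for every non-trivial $\lambda$.
\end{enumerate}

\subsection{Stable maps}
Fix $g,n,r,d$ such that stable maps exist. Fix also an integer $c\geq2$, with $c\geq3$ if $(g,n,d)=(0,0,1)$. Let $C$ be a connected nodal projective curve of genus $g$ with distinct smooth points $x_1,\ldots,x_n$, and let $f:C\to\Pro^r$ have degree $d$. Then $f$ is a \emph{stable map} exactly when $\cL$ is ample. Stable curves are the case $r=d=0$.

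\begin{theorem}[Stable reduction, \cite{AO} Section 2.3]\label{reduction}
Let $R$ be a discrete valuation ring. Given a stable map over the fraction field of $R$, there is a discrete valuation ring $R'$ dominating $R$ such that the pull-back of the map extends to a family of stable maps over $R'$.\hfill$\Box$
\end{theorem}

Over $\C$ this is \cite{FP} Proposition 6, and for $r=0$ it is due to Deligne and Mumford \cite{DM} and Knudsen \cite{Kn}.

\medskip
{\bf Notation.} Throughout, $a\geq5$ is an integer, and
\begin{gather*}
F:=f^*\cO_{\Pro^r}(1),\qquad L:=\cL^a,\qquad \ell:=\deg\cL=2g-2+n+cd,\\
e:=a\ell,\qquad N:=e-g,\qquad b:=\frac{a}{2a-1}.
\end{gather*}

\subsection{Multiplication of sections}
We work here over an algebraically closed field $k$. The following form of Castelnuovo's lemma will be applied both to curves and to a surface.

\begin{lemma}[cf.\ \cite{Mum70}]\label{castelnuovo}
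Let $\cX$ be a noetherian $k$-scheme on which every coherent sheaf has $H^2=0$. Let $M$ be a line bundle generated by a finite-dimensional space $V$ of sections, and $\cG$ a line bundle with $H^1(\cG)=0$. Then
\[
V\cdot H^0(\cG\otimes M^j)=H^0(\cG\otimes M^{j+1})\qquad\text{for all } j\geq1.
\]
\end{lemma}
\begin{proof}
Let $\mathcal{K}$ be the kernel of $V\otimes\cO\to M$. By the Koszul complex it is a quotient of $\bigwedge^2V\otimes M^{-1}$. As $M^{j-1}$ is globally generated, $\mathcal{K}\otimes\cG\otimes M^j$ is a quotient of a finite sum of copies of $\cG$. Since $H^1$ is right exact, $H^1(\mathcal{K}\otimes\cG\otimes M^j)=0$.
\end{proof}

\begin{lemma}\label{generation}
Let $f$ be a stable map, and let $m\geq1$ and $\mhat\geq0$. Then $H^1(L^m\otimes F^{\mhat})=0$, and $H^0(L^m\otimes F^{\mhat})$ is spanned by products of $m$ sections of $L$ and $\mhat$ linear forms on $\Pro^r$.
\end{lemma}
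\begin{proof}
For $i\geq2$ and $j\geq-1$ we have $H^1(\cL^i\otimes F^j)=0$, because the Serre dual bundle $\cL^{1-i}\otimes F^{-c-j}(-\sum x_l)$ has negative degree on every component.

Next, $\cL^i$ is globally generated for $i\geq2$. Indeed $\cN:=\cL^i\otimes\omega_C^{-1}$ is ample, and its degree is at least $\ell+n+cd$, which is positive and even. If $p$ is a smooth point, then $\cN^{-1}(p)$ has non-positive degree on each component and negative total degree, so $H^1(\cL^i(-p))=0$. If $p$ is a node and $\pi:C'\to C$ is the normalisation at $p$, then $\mathfrak{m}_p\cL^i=\pi_*(\omega_{C'}\otimes\pi^*\cN)$, which also has no $H^1$.

Lemma \ref{castelnuovo} now gives $H^0(\cL^i)\cdot H^0(\cL^j)=H^0(\cL^{i+j})$ whenever $2\leq i\leq j-2$. Using this with $i=a-2$ and then with $i=2$, we get $H^0(L)\cdot H^0(L^m)=H^0(L^{m+1})$. To finish, apply Lemma \ref{castelnuovo} with $M=F$ and $\cG=L^m\otimes F^{-1}$.
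\end{proof}

In particular the ample bundle $L$ is very ample, and $h^0(L)=N+1$.

\section{Core Definitions and Strategy}\label{core}

\subsection{The schemes $I$ and $J$}
Let $W$ be free of rank $N+1$ over the base. Let $I$ be the Hilbert scheme of subschemes of $\pwpr$ with Hilbert polynomial
\[
P=P(m,\mhat):=em+d\mhat-g+1,
\]
together with $n$ points lying on them. Let $J\subset I$ be the locally closed subscheme of stable maps embedded in $\pwpr$ by the complete linear system of $L$ and by $f$ (\cite{FP} Section 2.3; see also \cite{AO} Section 2.2). Thus a morphism $U\to J$ is a family of stable maps $\pi:\mathcal{C}\to U$ with an isomorphism $\Pro(\pi_*\cL^a)\cong\Pro(W)\times U$. The sheaf $\pi_*\cL^a$ is locally free for every family, by Lemma \ref{generation}.

Let $\bar J$ be the closure of $J$ in $I$; it contains $J$ as a dense open subscheme. The group $SL(W)$ acts on these schemes, and its orbits of geometric points in $J$ are the isomorphism classes of stable maps.

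\subsection{Strategy}
Only one inclusion has to be proved.

\begin{proposition}\label{strategy}
Suppose that $J\subset\bar J^s$ for some very ample linearisation. Then $\bar J^{ss}=\bar J^s=J$, and $\bar J\dblq SL(W)$ is the coarse moduli space $\Maps$.
\end{proposition}
\begin{proof}
Let $x\in\bar J^{ss}$. Since $J$ is dense, there are a discrete valuation ring $R$ and a morphism $\alpha:\Spec R\to\bar J^{ss}$ taking the generic point into $J$ and the closed point to $x$. By Theorem \ref{reduction} we may enlarge $R$ so that the generic stable map extends over $R$. A basis of $\pi_*\cL^a$ for this family gives $\alpha':\Spec R\to J$.

The geometric generic points of $\alpha$ and $\alpha'$ lie in the same orbit. As the quotient is separated, $\phi\circ\alpha=\phi\circ\alpha'$. So $x$ lies in the fibre of $\phi$ through a point of $J$. That point is stable, so the fibre is its orbit, and $x\in J$.

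Thus $\bar J\dblq SL(W)$ is a categorical quotient of $J$, and its geometric points are the isomorphism classes of stable maps. Every family of stable maps is locally induced by a morphism to $J$. Two such morphisms differ by a point of $PGL(W)$, which lifts to $SL(W)$ on an fppf cover. Invariant morphisms from $J$ to a scheme are therefore the same as natural transformations from the moduli functor to that scheme. This is the required universal property (cf.\ \cite{New} Proposition 2.13).
\end{proof}

\section{The Range of Linearisations}\label{range}

\subsection{The linearisations $\Lm$}
There is an $m_3\geq2$ such that, for $m,\mhat\geq m_3$, sending a subscheme $C$ to the $P$-th exterior power of the restriction map
\[
H^0(\pwpr,\cO(m,\mhat))\longrightarrow H^0(C,\cO(m,\mhat))
\]
embeds the Hilbert scheme in a projective space. We always assume that $m,\mhat\geq m_3$, except that $\mhat$ may be zero when $r=0$. For $m'\geq1$, let $\Lm$ be the very ample bundle on $I$ obtained by tensoring the hyperplane bundle of this embedding with the pull-back of $\cO(m',\mhat_i')$ by the $i$-th marked point, for each $i$. The positive integers $\mhat'_i$ play no part, since $SL(W)$ acts trivially on $\Pro^r$.

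Define $\delta$, $\eta$ and $K$ by
\[
\frac{\mhat}{m}=bc+\delta,\qquad\frac{m'}{m^2}=b+\eta,\qquad K:=\frac{2P}{m}+2g+\ell-1 .
\]
We shall work with the linearisations for which
\begin{equation}\label{ourrange}
|n\eta|+|d\delta|<\frac1{4a-2}-\frac Km .
\end{equation}

\subsection{The numerical criterion}\label{criterion}
Take a point $x$ of $J$ over an algebraically closed field $k$, so that $W=H^0(C,L)$. Let $\lambda$ be a non-trivial 1-PS of $SL(W)$, diagonal in a basis $w_0,\ldots,w_N$. Add a constant to its weights so that they become
\[
0=r_0\leq r_1\leq\cdots\leq r_N=:\rho .
\]
Then $\rho>0$, and the original weights are $r_i-\bar r$, where $\bar r$ is the mean of the $r_i$. For a point $p$ of $C$, put $\rho(p):=\min\{r_i: w_i(p)\neq0\}$.

Give the coordinates of $\Pro^r$ weight zero. Let $\Omega_u\subset H^0(C,L^m\otimes F^{\mhat})$ be spanned by the monomials of bidegree $(m,\mhat)$ and weight at most $u$. The Pl\"ucker coordinates which do not vanish at $C$ correspond to monomial bases of $H^0(C,L^m\otimes F^{\mhat})$, and the least weight of such a basis is
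\[
T:=\sum_{u=0}^{m\rho-1}\codim\Omega_u .
\]
Hence, for the linearisation $\Lm$,
\begin{equation}\label{mu}
\mu(x,\lambda)=T+m'\sum_{i=1}^n\rho(x_i)-(mP+nm')\,\bar r .
\end{equation}

\subsection{The range of Baldwin and Swinarski}
The hypotheses in \cite{BS} involve two further constants. The integer $q_2$ is an upper bound for $h^0$ of the nilradical of every curve in the Hilbert scheme. The integer $\bar g$ is a lower bound for the arithmetic genus of the normalisation of every subcurve of a connected curve in the Hilbert scheme.

Put $K_0:=3g+q_2-\bar g-\kappa$, where $\kappa=\frac12$ if $d>0$ and $\kappa=1$ if $d=0$. Besides further lower bounds on $m$, which we shall not need, Theorems 6.1 and 6.3 of \cite{BS} assume (at least) that
\begin{equation}\label{theirrange}
|n\eta|+|d\delta|\leq\frac1{4a-2}-\frac{K_0}{m}
\qquad\text{and}\qquad
d\frac{\mhat}{m}+n\frac{m'}{m^2}<\frac{e-9g+7}{8}.
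\end{equation}

\begin{lemma}\label{compare}
The conditions \eqref{theirrange} imply \eqref{ourrange}.
\end{lemma}
\begin{proof}
We show that $K<K_0$. Take $e$ general lines in a plane in $\Pro(W)\times\{\mathrm{pt}\}$, and attach $d$ lines in the $\Pro^r$ direction at distinct smooth points. This connected curve has genus $\binom{e-1}2\geq g$. Adding embedded points of total length $\binom{e-1}2-g$ gives a point of the Hilbert scheme. So $q_2\geq\binom{e-1}2-g$ and $\bar g\leq1-e-d$, whence
\[
K_0\geq\tbinom e2+2g+d-\kappa .
\]
In particular $m\geq(4a-2)K_0>100$.

If $e=5$, then $a=5$, $g\leq1$ and $n+cd=3-2g$. The left side of the second inequality in \eqref{theirrange} is then at least $\frac59(3-2g)-\frac1{18}$, which exceeds $\frac18(12-9g)$. So $e\geq6$, and $K_0-2g\geq2.5e+d-\kappa$. On the other hand $\ell\leq e/5$, so
\[
K-2g<2.2e+2d\frac{\mhat}{m}-0.98 .
\]
For $d=0$ this is less than $2.5e-1$. For $d>0$ we use $2d\mhat/m<(e+7)/4$ to get $K-2g<2.45e+0.77<2.5e+0.5$.
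\end{proof}

\section{Moduli Stable Maps are GIT Stable}\label{stable}

We keep the point $x$ and the 1-PS $\lambda$ of Section \ref{criterion}.

\medskip
{\bf Notation.} Let $\tilde C$ be the normalisation of $C$, and $\nu$ the number of nodes. Let $B\subset\tilde C$ be the set of the $2\nu$ points over the nodes, and put $S:=B\cup\{x_1,\ldots,x_n\}$. Finite sets are regarded as reduced divisors, and we omit pull-backs from the notation. The letter $Y$ always denotes a component of $\tilde C$. It has genus $g_Y$ and carries $n_Y$ marked points. We write $B_Y,S_Y$ for the parts of $B,S$ on $Y$, and $\ell_Y,e_Y,d_Y$ for the degrees of $\cL,L,F$ on $Y$. Thus
\begin{equation}\label{degrees}
e_Y=a\ell_Y,\qquad\ell_Y=2g_Y-2+|B_Y|+n_Y+cd_Y\geq1 .
\end{equation}
There are at most $\ell$ components, so $\nu\leq g+\ell-1$.

\subsection{Newton polygons}
Let $\rho_Y$ be the least weight of a $w_i$ which is not identically zero on $Y$. Choose such a $w_i$ of weight $\rho_Y$, and let $E_Y=\sum e_p\,p$ be its divisor on $Y$.

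For $p\in Y$, write $v_p$ for the order of vanishing at $p$. As in \cite{LW}, form the convex hull of the quadrants
\[
\bigl(v_p(w_i),\,r_i-\rho_Y\bigr)+\R^2_{\geq0},\qquad w_i|_Y\neq0 .
\]
Its lower boundary is the graph of a function $h_p:[0,\infty)\to[0,\infty)$. This function is convex, non-increasing, linear between consecutive integers, and zero on $[e_p,\infty)$. By definition,
\begin{equation}\label{height}
\rho(p)=\rho_Y+h_p(0),\qquad\text{and}\qquad r_i\geq\rho_Y+h_p(j)\ \text{ whenever }v_p(w_i)\leq j .
\end{equation}
Replacing $\lambda$ by a multiple, we may assume that $h_p(j)\in\Z$ for all $p$ and all integers $j\geq0$. The total height and total area of the polygons are
\[
\sigma:=\sum_{p\in\tilde C}h_p(0),\qquad
A:=\sum_{p\in\tilde C}\int_0^\infty h_p=\frac\sigma2+\sum_{p\in\tilde C}\sum_{j\geq1}h_p(j).
\]

The connectedness of $C$ gives
\begin{equation}\label{connected}
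\rho(p)\leq\sigma\qquad\text{for all }p\in\tilde C .
\end{equation}
To see this, choose distinct components $Y_0,\ldots,Y_s$ with $\rho_{Y_0}=0$ and $p\in Y_s$, where $Y_i$ is glued to $Y_{i+1}$ at a point $p_i\in Y_i$. Then $\rho_{Y_{i+1}}\leq\rho(p_i)=\rho_{Y_i}+h_{p_i}(0)$, and we add these inequalities.

\subsection{An inequality for convex sequences}
The next lemma uses only the convexity of the $h_p$, their vanishing on $[e_p,\infty)$, and the equation $\deg E_Y=a\ell_Y$.

\begin{lemma}\label{convex}
On each component $Y$ there is a divisor $D_Y\geq S_Y$ of degree less than $(a-1)\ell_Y+|S_Y|$ such that
\begin{equation}\label{tails}
2a\sum_{p\in Y}\ \sum_{j\geq D_Y(p)}h_p(j)\ \leq\ \sum_{p\in Y}\sum_{j\geq1}h_p(j)+a\sum_{p\in Y\setminus S}h_p(0).
\end{equation}
Here $D_Y(p)$ is the multiplicity of $p$ in $D_Y$.
\end{lemma}
\begin{proof}
In this proof we drop the subscript $Y$. We look for $D$ of the form $E-G+S$, where $G=\sum\gamma_p\,p$ satisfies $0\leq G\leq E$ and $\deg G>\ell$.

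Only zeros of $E$ contribute to \eqref{tails}. For such a point, put $u_p(i):=h_p(e_p-i)$ for $0\leq i\leq e_p$. This sequence is convex and non-decreasing with $u_p(0)=0$, so $u_p(ji)\geq j\,u_p(i)$. Let $\epsilon_p$ be $0$ if $p\in S$ and $1$ otherwise. Then \eqref{tails} reads $2a\sum R_p(\gamma_p)\leq\sum Q_p$, where
\[
R_p(\gamma):=\sum_{0<i<\gamma}u_p(i)+\epsilon_p\,u_p(\gamma),\qquad
Q_p:=\sum_{0<i<e_p}u_p(i)+a\epsilon_p\,u_p(e_p).
\]
Call $p$ \emph{light} if $e_p=1$ and $p\notin S$. Suppose that $E$ has $t$ light zeros and $t'$ others.

If $p$ is not light, put $s:=\lfloor e_p/a\rfloor$ and $\gamma_p:=s+1$. Cutting the range $s\leq i<as$ into blocks of length $s$ gives
\begin{equation}\label{blocks}
\sum_{0<i<e_p}u_p(i)\geq s\bigl(1+2+\cdots+(a-1)\bigr)u_p(s)\geq2as\,u_p(s)\geq2a\sum_{0<i<\gamma_p}u_p(i),
\end{equation}
since $a\geq5$. If moreover $p\notin S$, then $e_p\geq2$, so $2\gamma_p\leq e_p$ and $2u_p(\gamma_p)\leq u_p(e_p)$. In either case $2aR_p(\gamma_p)\leq Q_p$.

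For a light point, $R_p(0)=0$ and $aR_p(1)=Q_p$. Put $\gamma_p:=1$ at the $\lfloor t/2\rfloor$ light points where $Q_p$ is smallest, and $\gamma_p:=0$ at the rest. Then $2a\sum R_p(\gamma_p)\leq\sum Q_p$ holds for the light points taken together.

This gives \eqref{tails}. As $a\gamma_p\geq e_p+1$ when $p$ is not light,
\[
a(\deg G-\ell)\geq t'+a\lfloor t/2\rfloor-t .
\]
The right side is positive unless $t=t'=1$.

In that remaining case $E=(a\ell-1)p+q$, with $q$ light. We average the two choices $G=\ell p+q$ and $G=(\ell+1)p$. Take $s=\ell$ in \eqref{blocks}. The last block is now one term short, so
\[
\sum_{0<i<e_p}u_p(i)\geq\bigl(2a\ell-(a-1)\bigr)u_p(\ell)\geq a(2\ell-1)u_p(\ell).
\]
Also $2(\ell+1)\leq e_p$, so $u_p(\ell)+u_p(\ell+1)\leq u_p(e_p)$. Hence
\[
a\bigl(R_p(\ell)+R_p(\ell+1)\bigr)\leq Q_p,\qquad a\bigl(R_q(1)+R_q(0)\bigr)=Q_q ,
\]
and one of the two choices satisfies \eqref{tails}.
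\end{proof}

\subsection{A lower bound for the sum of the weights}
Put
\[
\Phi:=A+\sum_Y(e_Y+bcd_Y)\rho_Y+b\sum_{i=1}^n\rho(x_i).
\]

\begin{proposition}\label{lower}
We have $\displaystyle\Phi\leq(e+bcd+bn)\,\bar r-\frac{\rho}{4a-2}$.
\end{proposition}
\begin{proof}
Take $D_Y$ from Lemma \ref{convex}. By \eqref{degrees},
\[
\deg L|_Y(-D_Y)>\ell_Y-|S_Y|\geq2g_Y-2,
\]
so $H^1(Y,L(-D_Y))=0$. Add general points to $D_Y$ until $H^0(Y,L(-D_Y))=0$ as well. Then $\deg D_Y=e_Y-g_Y+1$, and \eqref{tails} still holds. Let $D:=\sum D_Y$.

Choose a local parameter and a trivialisation of $L$ at each point $p$ of $D$. For $0\leq j<D(p)$, let $\varphi_{p,j}:W\to k$ be the $j$-th Taylor coefficient at $p$. These functionals have no common kernel. At the two points over a node, the functionals $\varphi_{p,0}$ are proportional, and we discard one of them. There remain
\[
\sum_Y(e_Y-g_Y+1)-\nu=N+1
\]
functionals, which therefore form a basis of $W^\vee$.

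Some term in the expansion of $\det\bigl(\varphi_{p,j}(w_i)\bigr)$ is non-zero. It matches the remaining pairs $(p,j)$ bijectively with the indices $i$, in such a way that $v_p(w_i)\leq j$. By \eqref{height}, each matched pair has $r_i\geq\rho_Y+h_p(j)$. The right side is at most $\sigma$, by \eqref{connected}. So for $i=N$ this inequality holds with at least $\theta:=\max(\rho-\sigma,0)$ to spare. Summing over $i$, and sharing each discarded term equally between the two branches of its node, we obtain
\[
\sum_ir_i\ \geq\ \theta+\sum_Y\sum_{p\in Y}\sum_{j<D(p)}\bigl(\rho_Y+h_p(j)\bigr)-\frac12\sum_{p\in B}\rho(p).
\]
Write $R:=\sum_p\sum_{j\geq D(p)}h_p(j)$. Since $\sum_p\sum_{j\geq0}h_p(j)=A+\sigma/2$, this says that
\[
\sum_ir_i\ \geq\ \theta+\sum_Y\Bigl(e_Y-g_Y+1-\frac{|B_Y|}2\Bigr)\rho_Y+A-R+\frac12\sum_{p\notin B}h_p(0).
\]
Multiply by $2a$. From \eqref{degrees} and \eqref{tails} we have
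\begin{gather*}
2a\Bigl(e_Y-g_Y+1-\frac{|B_Y|}2\Bigr)=(2a-1)e_Y+acd_Y+an_Y,\\
2aR\leq A-\frac\sigma2+a\sum_{p\notin S}h_p(0).
\end{gather*}
The terms $an_Y\rho_Y$ and $ah_{x_i}(0)$ add up to $a\sum\rho(x_i)$. Therefore
\[
2a\sum_ir_i\ \geq\ (2a-1)\Phi+\frac\sigma2+2a\theta\ \geq\ (2a-1)\Phi+\frac\rho2 .
\]
Divide by $2a-1$, and use the identity $2b(N+1)=e+bcd+bn$.
\end{proof}

{\it Remark.} Suppose that $Y$ is an unmarked elliptic tail contracted by $f$. There are sections supported on $Y$ which vanish at the node to the orders $j=1,\ldots,a-2,a$. Give them the weights $a-j$, and complete them to a basis by sections of weight $a$. This is the familiar elliptic tail subgroup (cf.\ \cite{Sch,HyM}). It has $A=a^2/2$, and one finds $(e+bcd+bn)\bar r-\Phi=(a-4)\rho/(4a-2)$. So Proposition \ref{lower} is sharp for $a=5$, and false for $a=4$.

\subsection{An upper bound for the Hilbert weight}

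\begin{proposition}\label{upper}
For $m\geq2$ and $\mhat\geq0$,
\[
T\leq m^2A+m\sum_Y(me_Y+\mhat d_Y)\rho_Y+(2P+m\nu)\rho .
\]
\end{proposition}
\begin{proof}
For each $Y$, put $\Gamma_Y:=H^0(Y,L^m\otimes F^{\mhat}(-B_Y))$. Extension by zero embeds $\bigoplus\Gamma_Y$ in $H^0(C,L^m\otimes F^{\mhat})$. By Riemann--Roch,
\[
\dim\Gamma_Y=me_Y+\mhat d_Y-|B_Y|-g_Y+1,\qquad\sum_Y\dim\Gamma_Y=P-\nu .
\]
Define $\tilde h_p(j):=(m-1)\,h_p\bigl(j/(m-1)\bigr)$, which is an integer for every integer $j\geq0$.

{\it Step 1.} We claim that if $s\in\Gamma_Y$ and the integer $u\geq0$ satisfy
\begin{equation}\label{condition}
\tilde h_p(v_p(s))\leq u\qquad\text{for all }p\in Y,
\end{equation}
then $s\in\Omega_{u'+2\rho}$, where $u':=u+(m-1)\rho_Y$. Here $v_p(s)$ is the order of $s$ as a section of $L^m\otimes F^{\mhat}(-B_Y)$.

Let $t$ be the coordinate on $\A^1$. Following \cite{Mum77}, let $\cI$ be the ideal sheaf on $\tilde C\times\A^1$ such that the sections $t^{r_i}w_i$ generate $\cI\otimes L$. On each component it is $t^{\rho_Y}$ times an ideal of finite colength. So there is a composition $\cX\to\tilde C\times\A^1$ of blow-ups of closed points such that $\cI\cO_{\cX}$ is invertible (\cite{Stacks} Tag 0AHH). The line bundle $M:=\cI\cO_{\cX}\otimes L$ is generated by the $t^{r_i}w_i$.

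Blowing up a point of a smooth surface does not change the cohomology of a line bundle pulled back from it (\cite{Hart} V.3.4). Thus $H^i(\cX,\cN)=H^i(\tilde C,\cN)[t]$ for each line bundle $\cN$ on $\tilde C$. In particular $\cG:=L\otimes F^{\mhat}(-B)$ has $H^1(\cX,\cG)=0$, since its degree on each component $Y'$ exceeds $2g_{Y'}-2$. Also $\cX$ is projective over $\A^1$ with one-dimensional fibres, so $H^2$ vanishes on $\cX$ (\cite{Hart} III.11.2). By Lemma \ref{castelnuovo}, every section of $\cG\otimes M^{m-1}$ is a sum of products of $m-2$ of the $t^{r_i}w_i$ with elements of
\[
H^0(\cX,\cG\otimes M)\subset H^0(\tilde C,L^2\otimes F^{\mhat}(-B))[t]\subset H^0(C,L^2\otimes F^{\mhat})[t].
\]

Now $t^{u'}s$ is a section of $\cG\otimes M^{m-1}$. This need only be checked over the points $(p,0)$ with $p\in Y$. If $z$ is a local parameter at $p$, then $\cI$ is generated there by the monomials $t^{r_i}z^{v_p(w_i)}$. By \eqref{condition}, the point $(v_p(s),u')$ dominates $m-1$ times a rational convex combination of the points $(v_p(w_i),r_i)$. Hence $(t^{u'}z^{v_p(s)})^q\in\cI^{(m-1)q}$ for some $q\geq1$. Since $\cX$ is normal and $\cI\cO_{\cX}$ is invertible, $t^{u'}z^{v_p(s)}$ lies in $\cI^{m-1}\cO_{\cX}$, as required.

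Write $t^{u'}s$ as a sum of products as above, and compare coefficients of $t^{u'}$. This expresses $s$ through monomials of degree $m-2$ and weight at most $u'$, multiplied by elements of $H^0(C,L^2\otimes F^{\mhat})$. By Lemma \ref{generation}, the latter space is spanned by monomials of bidegree $(2,\mhat)$, and these have weight at most $2\rho$. The claim follows.

{\it Step 2.} As $\tilde h_p$ is non-increasing, \eqref{condition} imposes at most $\#\{(p,j):\tilde h_p(j)>u\}$ linear conditions on $s$. The sum of these numbers over all $u\geq0$ is $\sum_{p\in Y}\sum_{j\geq0}\tilde h_p(j)$. So Step 1 gives
\[
\sum_{u\geq0}\dim\frac{\Gamma_Y}{\Gamma_Y\cap\Omega_u}\leq\bigl(2\rho+(m-1)\rho_Y\bigr)\dim\Gamma_Y+\sum_{p\in Y}\sum_{j\geq0}\tilde h_p(j).
\]
The trapezium rule is exact for $h_p$, and $\sigma/2\leq A$. Hence
\[
\sum_{p\in\tilde C}\sum_{j\geq0}\tilde h_p(j)=(m-1)^2A+(m-1)\frac\sigma2\leq m^2A .
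\]
If $\rho_Y>0$ then $C$ is reducible, so $B_Y\neq\emptyset$ and $\dim\Gamma_Y\leq me_Y+\mhat d_Y$. Finally,
\[
\codim\Omega_u\leq\nu+\sum_Y\dim\frac{\Gamma_Y}{\Gamma_Y\cap\Omega_u}.
\]
Summing over $0\leq u<m\rho$ gives the result.
\end{proof}

\section{The Construction Finished}\label{finish}

\subsection{Statement of theorems}\label{statements}
Recall that $a\geq5$, and that $m,\mhat\geq m_3$ and $m'\geq1$, with $\mhat=0$ allowed when $r=0$.

\begin{theorem}\label{main}
Fix $g,n,r,d$ such that stable maps exist. Suppose that
\[
\frac{\mhat}{m}=\frac{ca}{2a-1}+\delta,\qquad\frac{m'}{m^2}=\frac a{2a-1}+\eta,\qquad|n\eta|+|d\delta|<\frac1{4a-2}-\frac Km ,
\]
where $K=2P(m,\mhat)/m+2g+\ell-1$. Then, over $\Z$ and over any field, $\bar J^{ss}=\bar J^s=J$ with respect to $\Lm$, and
\[
\bar J\dblq_{\Lm}SL(W)\cong\Maps .
\]
\end{theorem}

\begin{corollary}[\cite{BS} Theorems 6.1 and 6.3]\label{original}
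The same conclusions hold whenever $(m,\mhat,m')$ satisfies \eqref{theirrange}. In particular the quotient is then $\Maps$ over $\C$, and for $r=d=0$ it is $\curves$ over $\Z$.
\end{corollary}

\begin{corollary}[\cite{BS} Corollary 6.2]\label{target}
Let $X\subset\Pro^r$ be a complex projective variety and $\beta\in H_2(X;\Z)$ the class of a stable map of degree $d$. There is a closed subscheme $J_{X,\beta}\subset J$ whose closure in $\bar J$ satisfies
\[
\bar J_{X,\beta}\dblq_{\Lm}SL(W)\cong\overline{\mathcal{M}}_{g,n}(X,\beta)
\]
for every linearisation in Theorem \ref{main} or Corollary \ref{original}.
\end{corollary}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be a geometric point of $J$, and $\lambda$ a non-trivial 1-PS. Substitute Proposition \ref{upper} into \eqref{mu} and divide by $m^2$. This gives
\begin{multline*}
\frac{\mu(x,\lambda)}{m^2}\leq\Phi-(e+bcd+bn)\bar r+\delta\sum_Yd_Y(\rho_Y-\bar r)+\eta\sum_{i=1}^n\bigl(\rho(x_i)-\bar r\bigr)\\
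+\frac{(2P+m\nu)\rho+m(g-1)\bar r}{m^2}.
\end{multline*}
The numbers $\rho_Y$, $\rho(x_i)$ and $\bar r$ all lie in $[0,\rho]$, and $\nu\leq g+\ell-1$. So Proposition \ref{lower} yields
\[
\frac{\mu(x,\lambda)}{m^2}\leq\Bigl(-\frac1{4a-2}+|d\delta|+|n\eta|+\frac Km\Bigr)\rho<0 .
\]
Thus $J\subset\bar J^s$, and Proposition \ref{strategy} applies.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{original} and \ref{target}]
The first follows from Theorem \ref{main} and Lemma \ref{compare}.

For the second, the condition that the universal map factor through $X$ defines a closed subscheme of $J$. Let $J_{X,\beta}$ be its open and closed part on which the class is $\beta$ (cf.\ \cite{FP} Lemma 8). The numerical criterion is unchanged on passing to a closed invariant subscheme. So the stable and semistable loci of $\bar J_{X,\beta}$ both equal $\bar J_{X,\beta}\cap J=J_{X,\beta}$. The last paragraph of the proof of Proposition \ref{strategy} now identifies the quotient.
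\end{proof}

{\it Remark.} In \cite{B} the primes up to $d$ are inverted, because of the question whether the moduli problem is separated at those primes. Our argument does not assume separatedness. Its conclusion agrees with that of Abramovich and Oort (\cite{AO} Theorem 2.8), who show by other means that a projective coarse moduli space exists over any base.

\end{document}
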